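# Finding a (3+ε)-Approximate Restricted Max-Min Allocation in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In restricted max-min fair allocation, each resource has a fixed value and is wanted by some of $n$ players, and we maximize the value of the poorest player. The optimum can be estimated within a factor $3.4+\epsilon$, but the proof is topological and yields no efficient algorithm for finding an allocation. To our knowledge, no published algorithm finds an allocation with ratio below $4$ in time $2^{o(n)}$.

We give a randomized $(3+\epsilon)$-approximation algorithm whose running time is $2^{O(n^{1-c/\log\log n})}$ times a polynomial, where $c>0$ depends only on $\epsilon$. The ratio improves to $2+O(\epsilon)$ when every resource is either large or very small compared with the optimum. The algorithm is a local search, analyzed against an integral optimum instead of the Configuration-LP. It does not pay for the resources that an alternating tree reserves. This relies on two ideas, which we call *short exchanges* and *honest lists*.

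## 1 Introduction

An instance of Restricted Max-Min Fair Allocation, also called the restricted Santa Claus problem, has a set $\mathcal P$ of $n$ players and a set $\mathcal R$ of indivisible resources. Resource $j$ has value $v_j>0$ for the players who want it and value zero for the others. We write $v(R)=\sum_{j\in R}v_j$. The value of an allocation is the smallest value that any player receives, and $\mathrm{OPT}$ is the largest value of an allocation. Approximating $\mathrm{OPT}$ within a factor below $2$ is NP-hard [BD05].

Most work on the problem is based on the Configuration-LP of Bansal and Sviridenko [BS06]. Feige [Fei08] proved that its integrality gap is constant. Asadpour, Feige and Saberi [AFS12] bounded the gap by $4$, using the alternating trees of Haxell [Hax95]. Such a bound estimates $\mathrm{OPT}$ in polynomial time, but finding a matching allocation took several more steps. Poláček and Svensson [PS12] reached $4+\epsilon$ in quasi-polynomial time. Annamalai, Kalaitzis and Svensson [AKS17] made alternating trees run in polynomial time, with ratio $13$. Cheng and Mao [CM19] and Davies, Rothvoss and Zhang [DRZ20] then reached $4+\epsilon$ in polynomial time.

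Estimation has since moved ahead again. The bound on the gap fell to $3.834$ [JR20] and $3.808$ [CM19]. Topological arguments of Haxell and Szabó [HS25] and of Boehmer and Huang [BH26] lowered it to $3.534$ and $3.4$. The question that motivated [AKS17] has therefore returned: can we find allocations as good as those whose existence we can certify?

In time $2^n$ times a polynomial, this is easy. One guesses which players receive a resource of value at least $\mathrm{OPT}/2$ and rounds an assignment LP for the others, which gives ratio $2$. We ask what can be done in time $2^{o(n)}$.

**Our results.** Our main result finds allocations with a better ratio than any of the bounds above. Throughout, $N$ is the size of the input.

**Theorem 1.1.** *For every $\epsilon>0$ there are $c>0$ and a randomized algorithm that runs in time $2^{O(n^{1-c/\log\log n})}\,\mathrm{poly}(N)$ and, with probability at least $1-1/n$, returns an allocation of value at least $\mathrm{OPT}/(3+\epsilon)$.*

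This follows from a finer statement. For $\rho\in[0,1]$, put
$$\beta(\rho)=\max\{2\rho,\ 1+\min\{\rho,1/2\}\}.$$

**Theorem 1.2.** *Fix $\epsilon\in(0,1]$. Suppose that we are given $\tau>0$, that no resource has value in $(\rho\tau,\tau)$, and that $\mathrm{OPT}\ge(1+\beta(\rho)+\epsilon)\tau$. Then an allocation of value at least $(1-\epsilon)\tau$ can be found with the running time and probability of Theorem 1.1.*

The choice $\rho=1$ is always allowed and gives Theorem 1.1. Other choices give better ratios.

- If no value lies between $0.29\,\mathrm{OPT}$ and $0.4\,\mathrm{OPT}$, then $\rho=3/4$ gives ratio $5/2+O(\epsilon)$.
- If every value is at most $\epsilon\,\mathrm{OPT}$ or at least $\mathrm{OPT}/2$, the ratio is $2+O(\epsilon)$. The algorithms of [CTW18, DRZ20] for large and very small resources have ratio about $3$.

These results fall short of the main goal, which is to obtain such ratios in polynomial time. They do constrain hardness proofs. Under the randomized Exponential Time Hypothesis, no reduction from 3-SAT that produces a quasi-linear number of players can prove hardness for a constant ratio above $3$.

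An alternating tree holds two kinds of resources: those of the *blocking* bundles in the current allocation, and those reserved for bundles that it hopes to *add*. The usual analysis pays for both. If the reserved sets came from one optimal allocation, they would cost nothing, because they would be disjoint from the rest of that allocation. Guessing them is expensive, however. A tree may have $\Omega(n)$ nodes, and it is rebuilt many times.

We remove these two obstacles separately. First, in any partial allocation, all but $o(n)$ of the optimal sets can be made usable by a *short exchange*, which we can find by enumeration. Hence the tree never needs to become large. Second, we keep one allocation for every small tree and every value of its progress measure. Most of these trees are wrong guesses. The correct guesses, which we call *honest lists*, make progress whichever allocation happens to be stored for them.

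Several ingredients are borrowed. The lexicographic progress measure is Haxell's [Hax95], and the matroid description of large resources is from [DRZ20]. Counting how many members of a fixed disjoint family can be blocked is the idea behind the condition of Aharoni and Haxell [AH00]. Exchanges of bounded size are classical in set packing [HS89], and the sampling of small resources goes back to [BS06, Fei08].

Section 3 presents the local search for instances without very small resources. There it is deterministic, and it takes time $2^{O(n^{1-c})}\mathrm{poly}(N)$ if all values are at least a constant fraction of the target. Section 4 treats general instances.

**Further related work.** When players may value resources differently, Chakrabarty, Chuzhoy and Khanna [CCK09] give an $N^\epsilon$-approximation in polynomial time and a polylogarithmic approximation in quasi-polynomial time. Li [Li26] recently obtained a constant ratio in quasi-polynomial time for max-min degree arborescence, another special case of the general problem. Annamalai [Ann16] made Haxell's condition algorithmic, with a small slack, for hypergraphs of fixed rank.

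## 2 Bundles, Bases and Witnesses

We scale the values so that $\tau=1$, and we write $\beta=\beta(\rho)$, so that $1\le\beta\le2$. A resource is *fat* if its value is at least $1$ and *thin* otherwise. Thin resources have value at most $\rho$. A *bundle* for player $p$ is an inclusion-minimal set of thin resources that $p$ wants and whose value is at least $1$.

**Fact 2.1.** *Every bundle has value at most $\beta$.*

*Proof.* A bundle with two resources has value at most $2\rho$. In a larger bundle, removing the smallest resource leaves at least two resources of total value below $1$. So the smallest has value at most $\min\{\rho,1/2\}$, and the bundle has value below $1+\min\{\rho,1/2\}$. ∎

Consider the bipartite graph joining players to the fat resources they want. Call a set of players a *base* if it is the set left uncovered by some maximum matching. These are the bases of a matroid on $\mathcal P$, the dual of a transversal matroid. Independence, circuits and $\operatorname{span}$ always refer to this matroid, and they are computable in polynomial time. We need the following standard exchange property.

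**Lemma 2.2.** *For any two bases $B_1,B_2$ there is a bijection $\pi:B_1\to B_2$ such that $(B_1\setminus W)\cup\pi(W)$ is a base for every $W\subseteq B_1$.*

*Proof.* Let $M_1,M_2$ be the corresponding maximum matchings, and let $\pi$ be the identity on $B_1\cap B_2$. Each $p\in B_1\setminus B_2$ is an end of a path in $M_1\triangle M_2$. Both matchings are maximum, so this path has even length and ends at a player of $B_2\setminus B_1$. Call that player $\pi(p)$. The paths are vertex-disjoint, so we may switch $M_1$ along any subset of them. ∎

**Definition 2.3 (Partial allocation).** A *partial allocation* $\sigma$ consists of an independent set $B$ of players and pairwise disjoint bundles $\sigma(p)$, $p\in B$. Its *size* is $|B|$. For $X\subseteq B$ we write $\sigma(X)=\bigcup_{p\in X}\sigma(p)$.

If $B$ is a base, all other players can be matched to fat resources, and we obtain an allocation of value at least $1$. It therefore suffices to increase the size of a partial allocation whose set $B$ is not yet a base.

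**Definition 2.4 (Witness).** A *witness of value $T$* consists of a base $B^*$ and pairwise disjoint sets $C_p$, $p\in B^*$. Each $C_p$ consists of thin resources that $p$ wants, and $v(C_p)\ge T$.

If $\mathrm{OPT}\ge T$, a witness of value $T$ exists. Indeed, the players who receive a wanted fat resource in an optimal allocation are covered by a matching, and hence by a maximum matching. The players that it leaves uncovered receive value at least $T$ from thin resources.

## 3 Local Search for Coarse Instances

Call an instance *$k$-coarse*, for an integer $k\ge5$, if every thin resource has value at least $5/k$. In this section we prove the following.

**Theorem 3.1.** *Let $\epsilon\in(0,1]$. If a $k$-coarse instance has a witness of value $1+\beta+\epsilon$, then an allocation of value at least $1$ can be found deterministically in time*
$$2^{O\left(k\log(nk)\cdot n^{1-\epsilon/(5\ln k)}\right)}\,\mathrm{poly}(N).$$
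*If there is no such witness, the algorithm may fail, but it stops within the same time.*

### 3.1 Main ideas

To prevent a witness set $C_p$ from supplying a bundle, the current allocation must occupy more than $\beta+\epsilon$ of its value. A bundle occupies at most $\beta$. So any collection of bundles blocks a smaller number of witness sets, by a constant factor.

It follows that a constant fraction of the current bundles can be replaced at once by bundles taken from the witness. After that, a constant fraction of the remaining ones can be replaced, and so on. Only a few witness sets are still blocked after $h$ rounds. Every other one can be reached by about $k^h$ replacements. This is a short exchange.

The player we need to add may be among the few exceptions. We then grow an alternating tree of witness sets. Either a short exchange improves the tree, or all its candidates for extension are exceptional. So the tree stays small, and we can enumerate all possibilities for it.

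### 3.2 Parameters and preprocessing

We use
$$\gamma=\frac{2}{2+\epsilon},\qquad h=\left\lfloor\frac{\ln n}{2\ln k}\right\rfloor,\qquad K=2\sqrt n+1,\qquad L=n^{1-\epsilon/(5\ln k)}.$$
Here $K$ bounds the size of an exchange and $L$ bounds the length of a list. Since $\ln(1/\gamma)\ge2\epsilon/5$ for $\epsilon\le1$, we have
$$k^h\le\sqrt n,\qquad \gamma^{h+1}n\le L,\qquad K\le3L.\tag{3.1}$$

We may take the witness sets to be minimal subject to $v(C_p)\ge1+\beta+\epsilon$. They then have value at most $5$, and so contain at most $k$ resources each. Bundles also contain at most $k$ resources.

Next, let each player want only her $nk$ most valuable thin resources, or all of them if she has fewer. A witness with sets of size at most $k$ survives this step. Indeed, if $C_p$ contains a resource outside the top $nk$ of $p$, then one of the top $nk$ is unused by the witness and can replace it. So we may assume that there are $m\le n^2k$ thin resources.

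We fix such a witness $(B^*,(C_p))$ for the analysis. The algorithm does not know it.

### 3.3 Description of the algorithm

**Definition 3.2 (Lists and signatures).** A *list* is a sequence
$$\mathcal A=((p_1,D_1),\dots,(p_\ell,D_\ell)),\qquad 0\le\ell\le L,$$
where the $p_t$ are distinct players and each $D_t$ is a set of at most $k$ thin resources. For a partial allocation $\sigma$ with player set $B$, define the sets of *blockers* by $S_0=\emptyset$ and
$$S_t=\{p\in B:\ \sigma(p)\cap(D_1\cup\dots\cup D_t)\ne\emptyset\}.$$
We say that $\sigma$ *fits* $\mathcal A$ if
$$p_t\notin\operatorname{span}(B\setminus S_{t-1})\qquad\text{for }t=1,\dots,\ell.$$
The *signature* of $\sigma$ on $\mathcal A$ is $(|S_1|,\dots,|S_\ell|,\infty)$. Signatures are compared lexicographically.

Thus $\sigma$ fits $\mathcal A$ when each $p_t$ can either be added to $B$ or replace a blocker of an earlier pair. Every partial allocation fits the empty list.

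A *neighbor* of $\sigma$ is a partial allocation obtained from $\sigma$ by deleting at most $K$ player–bundle pairs and adding at most $K$. In particular, $\sigma$ is its own neighbor.

> **Algorithm 1: Augmentation**
>
> *Input:* A partial allocation $\sigma_0$ whose player set is not a base.
>
> *Output:* A larger partial allocation.
>
> 1. *(Initialization)* Create a table with one cell for each pair of a list and a signature. Store $\sigma_0$ in the cell of the empty list.
> 2. *(Iterative step)* While some filled cell is unprocessed, mark it processed and take its allocation $\sigma$. For every neighbor $\sigma'$ of $\sigma$:
>    - If $\sigma'$ is larger than $\sigma_0$, return $\sigma'$.
>    - If $\sigma'$ has the same size as $\sigma_0$, consider every list $\mathcal A$ that $\sigma'$ fits. Store $\sigma'$ in the cell given by $\mathcal A$ and the signature of $\sigma'$ on $\mathcal A$, provided that this cell is empty.
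> 3. Report failure.

A cell is never overwritten. Every stored allocation has the size of $\sigma_0$, fits the list of its cell, and has the signature of its cell.

### 3.4 Analysis of the algorithm

Fix a partial allocation $\sigma$ with player set $B$. We say that $X\subseteq B$ *blocks* $p\in B^*$ if $v(C_p\setminus\sigma(X))<1$. If $X$ does not block $p$, then $C_p\setminus\sigma(X)$ contains a bundle for $p$.

**Lemma 3.3.** *A set $X\subseteq B$ blocks at most $\gamma|X|$ players of $B^*$.*

*Proof.* Each blocked player $p$ has $v(C_p\cap\sigma(X))>\beta+\epsilon$. The sets $C_p$ are disjoint, and $v(\sigma(X))\le\beta|X|$ by Fact 2.1. Finally, $\beta/(\beta+\epsilon)\le\gamma$ because $\beta\le2$. ∎

The key lemma says that almost every witness set is within reach of a short exchange.

**Lemma 3.4 (Short exchanges).** *There is a set $H\subseteq B^*$ of at most $L$ players, all blocked by $B$, with the following property. For every $p\in B^*\setminus H$ there are*

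- *an integer $0\le w\le2\sqrt n$,*
- *distinct players $c_1,\dots,c_w\in B$,*
- *distinct players $q_1,\dots,q_w\in B^*$, to which we append $q_{w+1}=p$, and*
- *bundles $Q_i\subseteq C_{q_i}$ for $i=1,\dots,w+1$,*

*such that:*

*(a) For every $I\subseteq\{1,\dots,w\}$, the set $(B\setminus\{c_i:i\in I\})\cup\{q_i:i\in I\}$ is independent and has size $|B|$.*

*(b) For every $i$, the bundle $Q_i$ meets no bundle of $\sigma$ other than those of $c_1,\dots,c_{i-1}$.*

We prove this at the end of the section, after deriving Theorem 3.1 from it.

Call a list *honest* if $p_t\in B^*$ and $D_t=C_{p_t}$ for every $t$. In the next two lemmas, $B$ is not a base, $\mathcal A$ is an honest list of length $\ell$, and $\sigma$ fits $\mathcal A$. Put
$$U=B^*\setminus\operatorname{span}(B\setminus S_\ell).$$
The spans of the sets $B\setminus S_t$ shrink as $t$ grows, so $p_1,\dots,p_\ell\in U$. At most $|B\setminus S_\ell|$ elements of the independent set $B^*$ lie in $\operatorname{span}(B\setminus S_\ell)$. Since $|B^*|>|B|$, this gives
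$$|U|\ge|S_\ell|+1.\tag{3.2}$$

**Lemma 3.5 (Extending the list).** *If $U\subseteq H$, then $\sigma$ fits an honest list on which its signature is smaller than on $\mathcal A$.*

*Proof.* Each $p_t$ lies in $H$ and is therefore blocked by $B$. Only bundles of $S_\ell$ meet $C_{p_t}$, so $p_t$ is blocked by $S_\ell$. Lemma 3.3 and (3.2) now give $\ell\le\gamma|S_\ell|<|U|$.

Choose $p\in U\setminus\{p_1,\dots,p_\ell\}$ and append $(p,C_p)$. The new length is at most $|U|\le|H|\le L$, so we obtain an honest list. The allocation $\sigma$ fits it because $p\in U$. Its signature is smaller, since the entry $\infty$ in position $\ell+1$ has become finite. ∎

**Lemma 3.6 (Collapsing the list).** *If $U\not\subseteq H$, then $\sigma$ has a neighbor $\sigma''$ for which one of the following holds.*

1. *$\sigma''$ is larger than $\sigma$.*
2. *$\sigma''$ has the same size as $\sigma$, and it fits a prefix of $\mathcal A$ with a signature smaller than that of $\sigma$ on $\mathcal A$.*

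*Proof.* Apply Lemma 3.4 to some $p\in U\setminus H$. Let $j$ be the first index with $q_j\in U$. It exists because $q_{w+1}=p$.

*The first $j-1$ replacements.* For every $i<j$, delete $c_i$ with her bundle and add $q_i$ with the bundle $Q_i$. Call the result $\sigma'$ and its player set $B'$. By (a), $B'$ is independent and $|B'|=|B|$.

The players $q_1,\dots,q_j$ are distinct, since only the last of them lies in $U$. So $Q_1,\dots,Q_j$ lie in different witness sets and are pairwise disjoint. Together with (b), this shows that $\sigma'$ is a partial allocation and that $Q_j$ meets none of its bundles.

We claim that these replacements change neither the blockers nor the relevant spans. Let $i<j$, so that $q_i\in\operatorname{span}(B\setminus S_\ell)$.

- Property (a) with $I=\{i\}$ gives $q_i\notin\operatorname{span}(B\setminus\{c_i\})$. Hence $c_i\notin S_\ell$.
- Since $B$ is independent, $q_i\notin S_\ell$.
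- Since $q_i\notin U$, the player $q_i$ is not on the list. As the list is honest, $Q_i$ avoids $D_1,\dots,D_\ell$.

So $\sigma'$ has the same blocker sets $S_t$ as $\sigma$. Moreover, $B'\setminus S_t$ is an independent subset of $\operatorname{span}(B\setminus S_t)$ of size $|B\setminus S_t|$. Hence
$$F_t:=\operatorname{span}(B\setminus S_t)=\operatorname{span}(B'\setminus S_t)\qquad(0\le t\le\ell).$$

*The last replacement.* Put $q=q_j$. We have $F_0\supseteq\dots\supseteq F_\ell$ and $q\notin F_\ell$. Let $r$ be the smallest index with $q\notin F_r$. If $r=0$, we add $q$ with the bundle $Q_j$ to $\sigma'$ and obtain a larger partial allocation.

Suppose that $r\ge1$, so that $q\in F_{r-1}\setminus F_r$. We choose $c\in S_r\setminus S_{r-1}$ as follows.

- If $q\in B'$, then the independence of $B'$ forces $q\in S_r\setminus S_{r-1}$. We take $c=q$.
- Otherwise $B'\cup\{q\}$ has a unique circuit. It lies in $(B'\setminus S_{r-1})\cup\{q\}$ but not in $(B'\setminus S_r)\cup\{q\}$. We take $c$ to be one of its elements in $S_r\setminus S_{r-1}$.

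In both cases $B''=(B'\setminus\{c\})\cup\{q\}$ is independent and has size $|B|$. Obtain $\sigma''$ from $\sigma'$ by deleting $c$ with her bundle and adding $q$ with the bundle $Q_j$.

For $t\le r$ we have $q\in F_{t-1}$ and $p_t\notin F_{t-1}$, so $q\ne p_t$. Therefore $Q_j$ avoids $D_1,\dots,D_r$. On the prefix of length $r$, the blocker sets of $\sigma''$ are thus
$$S_1,\ \dots,\ S_{r-1},\ S_r\setminus\{c\},$$
which gives a smaller signature. Finally, for $t\le r$ we have $B''\setminus S_{t-1}\subseteq F_{t-1}$, so $p_t\notin\operatorname{span}(B''\setminus S_{t-1})$. Hence $\sigma''$ fits this prefix.

In all cases at most $j\le K$ pairs were deleted and at most $K$ were added, so the new allocation is a neighbor of $\sigma$. ∎

*Proof of Theorem 3.1.* Suppose that Algorithm 1 reports failure. The empty list is honest and its cell is filled. Among all filled cells with honest lists, choose one with the smallest signature, and let $\sigma$ be its allocation.

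This cell was processed, and no larger neighbor of $\sigma$ was found. By Lemma 3.5 or Lemma 3.6, some neighbor of $\sigma$ of the same size, possibly $\sigma$ itself, fits an honest list with a smaller signature. The corresponding cell was then filled, either by this neighbor or earlier. This contradicts our choice.

So the algorithm always augments. Starting from the empty allocation, we reach a base after at most $n$ calls.

For the running time, let $Z=n(m+1)^k$, which bounds the number of pairs $(p,D)$. There are at most $(Z+1)^L$ lists, each with at most $(n+1)^L$ signatures. An allocation has at most $(n+1)^K(Z+1)^K$ neighbors. Each cell is processed at most once, by going through all neighbors and all lists. Since $m\le n^2k$ and $K\le3L$, the total time is $2^{O(kL\log(nk))}\mathrm{poly}(N)$. ∎

It remains to prove the key lemma.

*Proof of Lemma 3.4.* Extend $B$ to a base and apply Lemma 2.2 to this base and $B^*$. This gives an injection $\pi:B\to B^*$ such that $(B\setminus W)\cup\pi(W)$ is independent and has size $|B|$ for every $W\subseteq B$. Define
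$$X_0=B,\qquad X_{d+1}=\{c\in X_d:\ X_d\text{ blocks }\pi(c)\}.$$
Lemma 3.3 gives $|X_d|\le\gamma^dn$. Let $H$ be the set of players of $B^*$ blocked by $X_h$. They are also blocked by $B$, and $|H|\le\gamma^{h+1}n\le L$ by (3.1).

Each $c\in B\setminus X_h$ lies in $X_d\setminus X_{d+1}$ for a unique $d<h$, which we call her *depth*. Choose a bundle
$$Q(c)\subseteq C_{\pi(c)}\setminus\sigma(X_d).$$
The *children* of $c$ are the players of $B$ whose bundles meet $Q(c)$. There are at most $k$ of them, and they all have depth below $d$.

Now let $p\in B^*\setminus H$, and choose a bundle $Q\subseteq C_p\setminus\sigma(X_h)$. At most $k$ players have bundles that meet $Q$, and they all have depth below $h$. Let $W$ consist of these players and all their descendants. Then
$$|W|\le k+k^2+\dots+k^h\le2k^h\le2\sqrt n.$$

Enumerate $W$ as $c_1,\dots,c_w$ in order of nondecreasing depth. Put $q_i=\pi(c_i)$ and $Q_i=Q(c_i)$ for $i\le w$, and put $Q_{w+1}=Q$. Property (a) follows from the choice of $\pi$. Property (b) holds because children precede their parents, and because every player whose bundle meets $Q$ lies in $W$. ∎

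## 4 General Instances

We now prove Theorems 1.2 and 1.1.

### 4.1 Main ideas

If resources can be arbitrarily small, a bundle may meet arbitrarily many others, and exchanges are no longer short. We therefore replace the smallest resources by a random sample of more valuable ones. The sample must preserve the $n$ witness sets. It must also avoid overstating the supply of any set of players, so that a solution can be transferred back. Both requirements can be met with $k=O(\epsilon^{-2}\log n)$.

### 4.2 Parameters

We may assume that $n\ge3$, by adding players with private fat resources. Put
$$\delta=\frac\epsilon3,\qquad \eta=\frac{\delta^2}{30\ln n},\qquad k=\lceil5/\eta\rceil.$$
Call a resource *tiny* if its value is below $\eta$.

### 4.3 Description of the algorithm

We use the rounding theorem of Bezáková and Dani [BD05]. It turns a fractional assignment of resources of value at most $\eta$ into an integral one, in polynomial time, so that each player loses at most $\eta$.

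> **Algorithm 2: Sampling and Transfer**
>
> 1. *(Sampling)* Keep each tiny resource $j$ independently with probability $v_j/\eta$, and raise its value to $\eta$ if it is kept. Leave all other resources unchanged.
> 2. *(Local search)* Apply Theorem 3.1 to the resulting $k$-coarse instance, with $\delta$ in place of $\epsilon$.
> 3. *(Transfer)* Let each player $p$ keep the resources that she received and that were not originally tiny. Let $a_p$ be their value to her, and put
> $$d_p=\frac{\max\{0,\,1-a_p-\delta\}}{1+\delta}.$$
> Find a fractional assignment of the original tiny resources that gives each $p$ value at least $d_p$, and round it.

### 4.4 Analysis of the algorithm

Fix a witness of value $1+\beta(\rho)+\epsilon$ in the original instance. As before, we may assume that its sets have value at most $5$. For $Y\subseteq\mathcal P$, let $\mu_Y$ be the total value of the tiny resources wanted by some player of $Y$. Let $\widehat\mu_Y$ be their total value after sampling.

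**Lemma 4.1.** *With probability at least $1-1/n$, both of the following hold.*

*(i) Every witness set loses at most $\delta$ in value.*

*(ii) Every $Y\subseteq\mathcal P$ satisfies $\widehat\mu_Y\le(1+\delta)\mu_Y+\delta|Y|$.*

*Proof.* The sampled value of a set of tiny resources is $\eta$ times a sum of independent Bernoulli variables, and its mean is the original value.

For a witness set this mean is at most $5$. By the Chernoff bound, the set loses more than $\delta$ with probability at most $\exp(-\delta^2/(10\eta))=n^{-3}$.

For (ii), let $\lambda=\ln(1+\delta)\ge\delta/2$. Then $\mathbb E[\exp(\lambda\widehat\mu_Y/\eta)]\le\exp(\delta\mu_Y/\eta)$. Since $(1+\delta)\lambda\ge\delta$, Markov's inequality shows that a nonempty set $Y$ violates (ii) with probability at most
$$\exp(-\lambda\delta|Y|/\eta)\le n^{-15|Y|}.$$

The total failure probability is at most $n^{-2}+\sum_{y\ge1}n^{-14y}\le1/n$. ∎

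*Proof of Theorem 1.2.* Assume that (i) and (ii) hold. In the sampled instance, thin values are at most $\rho'=\max\{\rho,\eta\}$, and $\beta(\rho')\le\beta(\rho)+\eta\le\beta(\rho)+\delta$. By (i), this instance has a witness of value
$$1+\beta(\rho)+\epsilon-\delta\ \ge\ 1+\beta(\rho')+\delta.$$
So Step 2 gives every player value at least $1$ in the sampled instance.

Let $Y$ be any set of players with $d_p>0$. In Step 2 they received disjoint sets of sampled tiny resources, of value at least $1-a_p$ each. By (ii),
$$\mu_Y\ \ge\ \frac{\sum_{p\in Y}(1-a_p)-\delta|Y|}{1+\delta}\ =\ \sum_{p\in Y}d_p.$$
By the max-flow min-cut theorem, the fractional assignment in Step 3 exists. Since $d_p\ge1-a_p-2\delta$, every player ends with value at least $a_p+d_p-\eta\ge1-3\delta=1-\epsilon$.

For fixed $\epsilon$ we have $k=O(\log n)$. The exponent in Theorem 3.1 is then
$$O(\log^2n)\cdot n^{1-\delta/(5\ln k)}=O\!\left(n^{1-c/\log\log n}\right)$$
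for a suitable $c>0$. ∎

*Proof of Theorem 1.1.* If $\mathrm{OPT}=0$, any allocation will do. Otherwise $\mathrm{OPT}$ lies between the smallest value $v_{\min}$ and $v(\mathcal R)$. Run Algorithm 2 for every power $\tau$ of $1+\epsilon$ between $v_{\min}/8$ and $v(\mathcal R)$, and return the best allocation found. There are polynomially many such powers, and one of them satisfies
$$\frac{\mathrm{OPT}}{(3+\epsilon)(1+\epsilon)}\le\tau\le\frac{\mathrm{OPT}}{3+\epsilon}.$$
Theorem 1.2 applies to this $\tau$ with $\rho=1$ and $\beta(1)=2$. The resulting ratio is $3+O(\epsilon)$, and rescaling $\epsilon$ completes the proof. ∎

## 5 Conclusion

We have shown that, in subexponential time, an alternating tree need not pay for the resources that it reserves. For restricted max-min fair allocation this lowers the ratio from $4+\epsilon$ to $3+\epsilon$.

The analysis in Section 3.4 uses the values only through Lemma 3.3 and the bound $k$ on set sizes. It therefore applies to hypergraph matchings as well. Suppose that each edge consists of one player and $r$ resources, and that every player can be given $r+1$ edges so that no resource is used twice. Take the edges as bundles and the free matroid on the players. Let $C_p$ be the union of the $r+1$ edges of $p$, and call $p$ blocked when all of them are met. Then Lemma 3.3 holds with $\gamma=r/(r+1)$. So for fixed $r$, Algorithm 1 finds a perfect matching in time $N^{O(n^{1-c})}$ for some $c>0$.

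Two questions remain. The first is whether our ratios can be reached in polynomial or quasi-polynomial time. This seems to require a way of using honest lists without enumerating them.

The second is whether the ratio $3$ can be beaten in time $2^{o(n)}$. The critical case for our analysis has witness sets of three equal resources, of which a player needs two. There Lemma 3.3 holds only with $\gamma=1$, and the bound on the length of exchanges is lost.
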